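# MAFIA AND THE BIRTHDAY PROBLEM: A SHORT PROOF OF THE SQUARE-ROOT LAW

Claude

*Autonomous unpublished manuscript*

Braverman, Etesami and Mossel showed that the game "Mafia" with $R$ players and no detectives is balanced exactly when the mafia has on the order of $\sqrt R$ members. We prove this theorem with one bijection. Pairing each night's victim with the player voted out on the following day turns a play of the game into a perfect matching, and the square root becomes that of the birthday problem. The argument gives all the assertions of the theorem at once, together with the limiting probability of winning.

We also shorten the proof of their second theorem, according to which a single detective moves the balance to a mafia of linear size.

*AMS subject classifications.* 91A18, 60C05, 60J20.

*Key words and phrases.* Mafia, perfect matching, birthday problem.

## 1. Introduction.

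*Motivation: why a square root?* In the game "Mafia," a hidden minority kills one citizen every night, and the whole population votes out one suspect every day. The main theorem of Braverman, Etesami and Mossel [3] determines how large the minority must be. A mafia of size $\eta\sqrt R$ among $R$ players wins with probability bounded away from $0$ and $1$. This probability is small for small $\eta$ and close to $1$ for large $\eta$.

The proof in [3] treats these four assertions in turn, using a martingale, a submartingale and several stopping arguments. The submartingale property rests on a polynomial of degree ten obtained by computer algebra.

*The pairing.* We replace all of this by a count. Number the players so that the mafia comes first, and let each night remove the highest number still alive. Pair each night's victim with the next day's. The plays that leave a given set of survivors are then exactly the pairings of the other players in which no pair lies wholly below the highest survivor. In a random pairing of about $R$ points, the first $j$ points contain no pair with probability about $e^{-j^2/2R}$. So the survivors have numbers of order $\sqrt R$, and the mafia wins when one of these numbers belongs to it.

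*Earlier work.* Yao [8] bounded the winning probability by induction, with factors that degenerate when the mafia has size of order $\sqrt R$. Migdał [5] used generating functions to express it as an alternating sum, and found its asymptotics for a mafia of fixed size. Huang and Xiao [4] state the limit for even $R$, which they obtain by expanding Migdał's sum term by term. They also report a working paper (their reference 25, which we have not seen) that proves parity-dependent limits when ties go to the mafia. We therefore do not claim the limits as new. Our contribution is the proof, which needs no recurrence, martingale or cancellation, and which treats both parities and both tie conventions together.

Listing the pairs of a matching by their larger elements is the device behind the Bollobás–Riordan model of preferential attachment [2]. Acan and Hitczenko [1] used it, with the birthday estimate, to give simpler proofs of limit laws for degrees of the kind studied by Peköz, Röllin and Ross (see [6]). We have not seen it applied to Mafia.

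*Outline.* Section 2 recalls the rules and Section 3 the reduction to random elimination. Section 4 contains the whole proof of the main theorem. Section 5, which is independent of it, treats the game with detectives. Section 6 has some closing remarks.

## 2. Mafia game: the rules.

We use the model of [3].

2.1. *The groups.* Of the $R$ players, $M$ form the *mafia* and the others are *citizens*. Among the citizens, $d\ge 0$ are *detectives*. Roles are dealt uniformly at random. Everyone knows his or her own role, and the mafia members also know each other.

2.2. *The rounds.* Each round has three steps.

- **Day.** After a discussion, one player is eliminated by an open plurality vote, with ties broken at random.
- **Night.** The mafia eliminates a citizen.
- **Queries.** Each living detective privately learns whether one chosen player is in the mafia.

The role of an eliminated player is made public. A side wins when the other side has been eliminated.

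2.3. *Communication.* As in [3], players can make simultaneous announcements. In the game with detectives they can also hold nonbinding anonymous ballots and send private messages, whose number is public but whose content is not.

## 3. The game without detectives: random elimination.

The following reduction is from [3]. While the citizens have a strict majority, they can make the day's victim uniformly random. All players announce random residues at the same time, and the citizens vote for the player named by the sum. The citizens cannot do better, because the mafia can imitate them by day and kill a random citizen by night. All living players are then equally suspect.

DEFINITION 1. Let $w(R,M)$ be the probability that the mafia wins when every day's victim is chosen uniformly from the living players. Let $w^*(R,M)$ be the same probability when the mafia is declared the winner as soon as it makes up at least half of the players at the start of a day.

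The process analyzed in [3] is the one defining $w$. When the two sides are exactly equal, the mafia can gain by forcing a tied vote [7]. In any case, the preceding argument places the value of the game between $w$ and $w^*$, and we prove the theorem for both.

## 4. The game without detectives: counting the plays.

THEOREM 1. *There are functions $p,q:(0,\infty)\to(0,1)$ with*
$$\lim_{\eta\to\infty}p(\eta)=1,\qquad \lim_{\eta\to0}q(\eta)=0,$$
*such that for every $\eta>0$, all sufficiently large $R$ and all $M\in[\eta\sqrt R,\eta\sqrt R+1]$,*
$$p(\eta)\le w(R,M)\le w^*(R,M)\le q(\eta).$$

For the analysis, number the players $1,\dots,R$ so that the mafia is $\{1,\dots,M\}$. It does not matter which citizen dies at night, so let each night remove the highest living number. This is a citizen unless the mafia has already won. We keep the process running after the game is decided, and stop after the day that leaves $s$ players. If this is day $n$, then
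$$R+1=2n+s.$$

We call these $s$ players the *survivors*. For the following values of $s$, the mafia wins exactly when one of the survivors belongs to it.

- For $w$, take $s=1$ if $R$ is even and $s=2$ if $R$ is odd. (When $s=2$, the remaining night removes the higher survivor.)
- For $w^*$, take $s=3$ if $R$ is even and $s=2$ if $R$ is odd. Indeed, a mafia that has half of the players on one morning has at least half on every later morning. So only the last morning, with $s-1$ players, needs to be examined.

Let $b(j)$ be the probability that $j$ given points contain no pair of a uniformly random pairing of $2n$ points. If $i$ points contain no pair, their partners form a uniform $i$-subset of the other $2n-i$ points. Hence

$$b(j)=\prod_{i=0}^{j-1}\Bigl(1-\frac{i}{2n-i}\Bigr)\quad(0\le j\le n),\qquad b(j)=0\quad(j>n).\tag{1}$$

CLAIM 1. *For $S\subseteq\{1,\dots,R\}$ of size $s$, the probability that $S$ is the set of survivors is proportional to $b(\max S-s)$.*

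PROOF. A play is determined by its sequence of day victims, and all $R(R-2)\cdots(s+1)$ plays are equally likely. Add a dummy player $R+1$, who dies on the night before the first day. Pair each night's victim with the next day's victim.

A play with survivors $S$ gives a pairing of the $2n$ elements of $\{1,\dots,R+1\}\setminus S$. Every pair has an element above $\max S$, since a night victim is the highest player alive.

Conversely, take any pairing with this property and list its pairs in decreasing order of their larger elements. Each larger element exceeds its partner, all later pairs and all of $S$. It is therefore the highest player left once the earlier pairs are removed. So the pairing comes from exactly one play, whose day victims are the smaller elements in the listed order.

Exactly $\max S-s$ of the $2n$ elements lie below $\max S$, and the property says that these contain no pair. The number of plays is thus $b(\max S-s)$ times the number of pairings of $2n$ points. □

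The citizens win when $S\subseteq\{M+1,\dots,R\}$. There are $\binom{i+s-1}{s-1}$ such sets with $\max S=M+s+i$. Claim 1 therefore gives

$$P[\text{citizens win}]=\frac{A(M)}{A(0)},\qquad\text{where } A(M)=\sum_{i\ge0}\binom{i+s-1}{s-1}\,b(M+i).\tag{2}$$

(Terms with $M+s+i>R$ vanish.) It remains to recognize a Riemann sum.

CLAIM 2. *Fix $s\in\{1,2,3\}$. If $R\to\infty$ and $M/\sqrt R\to\eta\ge0$, then*
$$\frac{(s-1)!}{R^{s/2}}\,A(M)\ \longrightarrow\ I_s(\eta):=\int_0^\infty x^{s-1}e^{-(x+\eta)^2/2}\,dx .$$

PROOF. The factor with index $i$ in (1) is at most $e^{-i/R}$, and it equals $e^{-i/R+O(1/R)}$ when $i=O(\sqrt R)$. This gives the usual birthday estimates
$$b(j)\le e^{-j(j-1)/2R},\qquad\text{and}\qquad b(j)\to e^{-y^2/2}\ \text{ if } j/\sqrt R\to y .$$
With $i=\lfloor x\sqrt R\rfloor$, we have
$$R^{-s/2}A(M)=\int_0^\infty R^{-(s-1)/2}\binom{i+s-1}{s-1}\,b(M+i)\,dx .$$
The integrand tends to $x^{s-1}e^{-(x+\eta)^2/2}/(s-1)!$. It is bounded by $(x+1)^{s-1}e^{-\max(x-2,0)^2/2}$, so dominated convergence applies. □

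PROOF OF THEOREM 1. Apply Claim 2 to the numerator and the denominator of (2). The probability that the mafia wins tends to
$$W_s(\eta)=1-\frac{I_s(\eta)}{I_s(0)}.$$
The function $I_s$ is positive, continuous and strictly decreasing, and it tends to $0$ at infinity. Hence $0<W_s(\eta)<1$ for $\eta>0$, with limit $0$ as $\eta\to0$ and limit $1$ as $\eta\to\infty$. Since $W_s^2<W_s<W_s^{1/2}$, we may take
$$p=\min_{s\le3}W_s^{2},\qquad q=\max_{s\le3}W_s^{1/2}.\qquad\square$$

## 5. The game with detectives.

5.1. *Results.* Let $w(R,M,d)$ be the probability that the mafia wins with $d$ detectives, when the citizens use their best strategy and the mafia responds optimally. The second theorem of [3], with explicit constants, is the following.

THEOREM 2. *Fix $\eta$, let $|M-\eta R|\le1$, and let $R$ be sufficiently large.*

- *If $0<\eta<1/49$, then $\eta^2/10\le w(R,M,1)\le 6\sqrt\eta<1$.*
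- *If $0<\eta<1/2$, then $w(R,M,d)\le q(\eta,d)$, where $q(\eta,d)\to0$ as $d\to\infty$.*

The strategies below are essentially those of [3], and so is the supermartingale in Claim 3. What we shorten is the analysis. Claims 3 and 5 prove the first part, and Claim 4 proves the second.

5.2. *The citizens' opening.* Both upper bounds begin in the same way. Fix $\tau>0$ with $2\eta+2\tau<1$, and let $T=\lfloor\tau R\rfloor$.

- For $T$ days, the citizens eliminate players in a fixed public order. Each detective queries the living members of a secret set of at most $T$ players, and otherwise behaves as an ordinary citizen.
- On day $T+1$, each living detective declares himself or herself and issues a report. The citizens then eliminate everyone who declared, which shows which reports are genuine.

The citizens' lead over the mafia starts at $(1-2\eta)R+O(1)$. It falls by at most $2$ in each of the first $T$ rounds and in each round spent on a true detective. It does not change in a round spent on an impostor. So the citizens control every vote of the opening, and at most $2T+M+2d$ of them die in it.

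During the first $T$ rounds, nothing distinguishes living detectives from other citizens, and at most $2T$ citizens die. Thus

$(*)$ the detectives who die before reporting lie in a uniformly random set of $2T$ citizens.

5.3. *One detective.*

CLAIM 3. *If $\eta<1/49$, then $\limsup_{R\to\infty} w(R,M,1)<6\sqrt\eta$.*

PROOF. Take $\tau=\sqrt\eta$. By $(*)$, the detective fails to report with probability at most $2\tau/(1-\eta)+o(1)$, and $2\tau/(1-\eta)<3\tau$. Suppose that the report is made.

The detective's secret set $Q$ consists of $T$ other players, chosen uniformly. Call the living citizens in $Q$ the *committee*, and all other living players *outsiders*. The report is a uniformly random ordering of the outsiders. It is sent privately to the committee, and everyone else receives a dummy message.

Nothing the mafia sees in the opening depends on $Q$. At least $(1-2\eta-2\tau)R-O(1)$ citizens survive the opening, and $1-2\eta-2\tau>2/3$. The number of them in $Q$ is hypergeometric, so by Chebyshev's inequality it is at least $\frac23\tau R$ with probability $1-o(1)$.

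Each later day begins with an anonymous ballot. The committee votes for the first living outsider on the list, and the other citizens abstain. All citizens then vote openly against the player who won the ballot.

At the start of such a day, let there be $m$ mafia members, $v$ committee members and $u$ other citizens. As long as $v>m$, the committee's choice is eliminated. Given these counts and the mafia's information, the committee is a uniform $v$-subset of the living citizens and the rest of the list is in uniform order. Revealing the head of the list, or whether a night victim was on the committee, preserves this symmetry.

Suppose that $v>m\ge1$. The day multiplies $m$ on average by $1-1/(m+u)$. If $u'\ge u-1$ other citizens then remain, the night hits the committee with probability $v/(v+u')$. It therefore multiplies $1/(v+1)$ on average by
$$1+\frac1{v+u'}\le 1+\frac1{m+u}.$$
So $m/(v+1)$ is a supermartingale until $m=0$ or $v\le m$. In the first case the citizens have won, and otherwise $m/(v+1)\ge1/2$. By optional stopping, the citizens lose this stage with probability at most
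$$\frac{2M}{\frac23\tau R}=3\tau+o(1).$$
Adding the two failure probabilities proves the claim. □

5.4. *Many detectives.*

CLAIM 4. *For each $\eta<1/2$ there is a $k$ such that, for all $d$,*
$$\limsup_{R\to\infty}w(R,M,d)\le k\Bigl(1-\frac1{2k}\Bigr)^d.$$

PROOF. Take $\tau=(1-2\eta)/4$ and an integer $k>1/\tau$. Split the players into $k$ blocks of size at most $T$. Each detective independently picks a random block, queries it, and publicly reports the mafia members in it.

By $(*)$, in the limit $R\to\infty$ the number of reports stochastically dominates a binomial variable with parameters $d$ and $1/2$. A given block therefore goes unreported with probability at most $(1-1/2k)^d+o(1)$. If every block is reported, the citizens eliminate a mafia member each day, keep their lead and win. □

5.5. *The mafia's strategy.*

CLAIM 5. *If $\eta<1/49$, then $\liminf_{R\to\infty}w(R,M,1)\ge\frac\eta2(1-e^{-\eta/4})>\eta^2/10$.*

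PROOF. Each mafia member behaves by day exactly as an ordinary citizen would in that seat. Each night the mafia kills a uniformly random citizen. With probability at least $1-e^{-\eta/4}-o(1)$, the detective is dead after $L=\lfloor\eta R/4\rfloor$ rounds. Suppose that this happens.

Among the living, let there be $m$ unqueried mafia members, $v$ queried citizens and $u$ unqueried citizens, and put $N=m+v+u$. After round $L$ we have $m-v\ge M-2L$, since there have been $L$ days and at most $L$ queries. Condition on all messages, votes, query results and revealed roles. The likelihood of this history is the same for all placements of the $m$ mafia members among the $m+u$ unqueried players, so these placements are equally likely.

We show that $X=\max(m-v,0)/N$ is a submartingale. It suffices to consider a round that starts with $m>v$. If the day's victim was queried, then $m-v$ does not decrease. Otherwise the day lowers $m$ with probability $m/(m+u)$, and the night lowers $v$ with probability at least $v/(v+u)$. (If $v\ge1$, then $m\ge2$ and the night does take place.) The expected decrease of $m-v$ is thus at most
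$$\frac m{m+u}-\frac v{v+u}=\frac{u(m-v)}{mv+uN}\le\frac{m-v}{N}.$$
Since $N$ falls by at least $1$, the next value of $X$ has mean at least $(m-v)(1-1/N)/(N-1)=X$.

Finally, $X\le1$ always, and $X=0$ if the citizens win. So the mafia wins with conditional probability at least $(M-2L)/R=\eta/2-o(1)$. □

## 6. Discussion and open problems.

- Formula (2) is exact. For example, $R=5$ and $M=2$ give $n=s=2$, $b(0)=b(1)=1$ and $b(2)=2/3$. The citizens win with probability $\frac{2/3}{5}=\frac25\cdot\frac13$, as they should.
- For even $R$, the limit of $w$ is $W_1(\eta)=2\Phi(\eta)-1$, where $\Phi$ is the standard normal distribution function. This agrees with [4]. The dependence on parity found in [5] comes from whether one or two players remain after the last day.
- The pairing uses the strict alternation of days and nights. Other schedules are the subject of Conjecture 1 of [3]; see also [8] and the work reported in [4]. It would be interesting to find an equally short count for them.
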